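\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\Pev{{\mathcal P}_{\mathrm{ev}}}
\def\Podd{{\mathcal P}_{\mathrm{odd}}}
\DeclareMathOperator{\lev}{lev}

\title[Sumsets $B+B$ in two-colorings of abelian groups]{Infinite unrestricted sumsets of the form $B+B$ in two-colorings of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the abelian groups $G$ in which every two-coloring admits an infinite set $B$ with $B+B$ monochromatic. For $G=\Z$ this is Owings' problem, solved recently by Huang, Lian, Shao, Xiao, Xu and Zhang. We show that the property fails in exactly two situations. Either $2G$ is finite, or $|G|\le 2^{\aleph_0}$ and $2G$ is, up to a finite summand, a finite power of the Pr\"ufer $2$-group or a countable torsion group involving only odd primes modulo which $2$ has even order. For example, $\Z(7^\infty)$ and $\Z(2^\infty)\oplus\Z(3^\infty)$ have the property, while $\Z(2^\infty)$ and $\Z(3^\infty)$ do not.
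\end{abstract}

\maketitle

\section{Introduction}

The following theorem answers a question that Owings \cite{Owings} posed in 1974.

\begin{theorem}[{\cite[Theorem 1.1]{HLSXXZ}}]\label{thm Owings}
For every two-coloring of $\N$ there is an infinite set $B\subset\N$ such that $B+B=\{b_1+b_2\colon b_1,b_2\in B\}$ is monochromatic.
\end{theorem}

The difficulty lies in the terms $2b$, since without them the statement follows from Ramsey's theorem. Hindman \cite{Hindman79} showed that Theorem \ref{thm Owings} is false for three colors. He also proved it for certain two-colorings, including those in which one color contains arbitrarily long intervals.

Fern\'andez-Bret\'on, Sarmiento Rosales and Vera \cite{FSV} posed the general problem of deciding, for an abelian group $G$ and cardinals $\kappa,\theta$, whether every $\theta$-coloring of $G$ admits a set $B$ of size $\kappa$ with $B+B$ monochromatic. They settled it when $\kappa$ and $\theta$ are both finite or both infinite. For finite $\kappa$ and infinite $\theta$, see also \cite{LW}. The case of Owings' own parameters, $\kappa=\aleph_0$ and $\theta=2$, was left open. Here the known positive results concern groups containing $\Z$ (Theorem \ref{thm Owings}) and uncountable groups such as $\mathbb R$ (Zhang \cite{Zhang}, following Leader and Russell \cite{LR}). Density conditions for $B+B$ were found in $\N$ by Kousek and Radi\'c \cite{KR}, and in countable abelian groups in \cite{CKMR,Kousek}.

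In this paper we solve the two-color problem for all abelian groups. Call $G$ an \emph{Owings group} if every two-coloring of $G$ admits an infinite $B\subset G$ with $B+B$ monochromatic. A group that has an Owings subgroup is itself an Owings group. We write $2G=\{2g\colon g\in G\}$ and $G[2]=\{g\in G\colon 2g=0\}$, and $\Z(p^\infty)$ is the Pr\"ufer $p$-group. We split the odd primes into
$$\Pev=\{3,5,11,13,17,\ldots\}\quad\text{and}\quad\Podd=\{7,23,31,47,\ldots\},$$
according to the parity of the multiplicative order of $2$ modulo $p$.

Our main result is the following classification.

\begin{theorem}\label{thm main}
An abelian group $G$ fails to be an Owings group if and only if one of the following holds, where $F$ denotes a finite group.
\begin{enumerate}
\item[(a)] $2G$ is finite.
\item[(b)] $|G|\le 2^{\aleph_0}$ and $2G\cong\Z(2^\infty)^r\oplus F$ for some $r\in\N$.
\item[(c)] $|G|\le 2^{\aleph_0}$ and $2G\cong L\oplus F$, where $L$ is a countable torsion group in which the order of every element is a product of primes from $\Pev$.
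\end{enumerate}
\end{theorem}

Most of the work goes into countable groups.

\begin{theorem}\label{thm countable}
A countably infinite abelian group $G$ is an Owings group in each of the following cases.
\begin{enumerate}
\item For every $g\in G$ there is an odd $m\in\N$ with $2^mg=g$.
\item $G=\Z(2^\infty)\oplus L$, where $L$ is infinite and all its elements have odd order.
\item $G=\Z$.
\end{enumerate}
\end{theorem}

Part (3) is due to the authors of \cite{HLSXXZ}. We include a proof because it takes little extra space and makes the classification self-contained. Theorem \ref{thm main} has the following special cases.

\begin{corollary}\label{cor examples}
\begin{enumerate}
\item For a prime $p$, the group $\Z(p^\infty)$ is an Owings group if and only if $p\in\Podd$. The same is true of $\bigoplus_{\N}\F_p$.
\item $\Z(2^\infty)\oplus\Z(3^\infty)$ is an Owings group, although neither summand is.
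\item $\Z(3^\infty)\oplus\bigoplus_\kappa\F_2$ is an Owings group if and only if $\kappa>2^{\aleph_0}$.
\end{enumerate}
\end{corollary}

Our starting point is the key idea of \cite{KR}. There the shift $S$ is run at two speeds, $S^2\times S$, so that the terms $2b$ and $b_1+b_2$ are both controlled by one Erd\H{o}s progression, in the sense of Kra, Moreira, Richter and Robertson \cite{KMRR}. We run the shift at all the speeds $1,2,4,\ldots$ at once. For a two-coloring with no monochromatic $B+B$, the third term of an Erd\H{o}s progression then becomes a continuous function of the second (Lemma \ref{correspondence}). This rules out minimal subsystems that are invariant under swapping the colors (Theorem \ref{dyn 1}). The color swap, equicontinuous factors and regional proximality, which enter at this step, were already used for $\N$ in \cite{HLSXXZ}.

It remains to produce such a subsystem (Theorem \ref{dyn 2}). In $\Z$ this relies on the order structure, which a torsion group lacks. In case (1) we use the odd cycles of the doubling map instead. In case (2) the cycles may all be even, and the main step is to show that the relevant limit points are all minimal (Propositions \ref{prop dense} and \ref{prop minimal}).

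The dynamical statements are formulated in Section \ref{sec statements} and proved in Section \ref{sec proofs}. In Section \ref{sec sharp} we construct the colorings for the exceptional groups, treat the uncountable groups and prove Theorem \ref{thm main}. Section \ref{sec shifts} deals with shifted sumsets.

\section{Topological terminology and dynamical statements}\label{sec statements}

In this section and the next, $G$ is a countably infinite abelian group with $G[2]$ finite. Let $T=(T^g)_{g\in G}$ be an action of $G$ by homeomorphisms on a compact metric space $X$. We write $\cO(y)$ for the orbit closure of $y\in X$, and
$$N(y,E)=\{g\in G\colon T^gy\in E\}.$$
A non-empty closed invariant set is \emph{minimal} if it has no non-empty proper closed invariant subset, and its points are called \emph{minimal points}. A set $A\subset G$ is \emph{syndetic} if $A+F=G$ for some finite $F$.

We use two standard facts. If $y$ is minimal and $E$ is open, then $N(y,E)$ is empty or syndetic. If $E$ is clopen and $N(y,E)$ is syndetic, then every minimal subset of $\cO(y)$ meets $E$.

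As in \cite{KMRR}, a triple $(x_0,x_1,x_2)$ is an \emph{Erd\H{o}s progression} if $(T^{b_n}x_0,T^{b_n}x_1)\to(x_1,x_2)$ for some sequence of distinct $b_n\in G$.

\begin{definition}
A \emph{doubling system} over $G$ consists of an action $T$ on a zero-dimensional compact metric space $X$, a continuous involution $x\mapsto -x$ without fixed points, a continuous map $\Phi\colon X\to X$ and a point $a\in X$, with the following properties.
\begin{enumerate}
\item[(D1)] The involution commutes with $T$ and with $\Phi$. Moreover, $\Phi T^g=T^{2g}\Phi$ for all $g\in G$, and $\Phi a=-a$.
\item[(D2)] If the $b_n\in G$ are distinct and $T^{b_n}a\to y$, then $T^{b_n}y\to\Phi y$.
\end{enumerate}
\end{definition}

Let $\Omega$ be the set of all limits $y$ as in (D2). It is non-empty, closed and invariant, and $(a,y,\Phi y)$ is an Erd\H{o}s progression for each $y\in\Omega$. We record that
\begin{equation}\label{eq basic}
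\Phi T^ga=-T^{2g}a\quad(g\in G),\qquad \Phi y\in\cO(y)\quad(y\in\Omega).
\end{equation}
A doubling system over $G$ is also a doubling system over every infinite subgroup of $G$.

Our two dynamical results are the following.

\begin{theorem}\label{dyn 1}
In a doubling system, no minimal set $M\subset\Omega$ satisfies $M=-M$.
\end{theorem}

\begin{theorem}\label{dyn 2}
Consider a doubling system over one of the groups in Theorem \ref{thm countable}. After replacing $G$ by a suitable infinite subgroup, there is a minimal set $M\subset\Omega$ with $M=-M$.
\end{theorem}

The link with colorings is a topological version of the correspondence principle of \cite{KR}.

\begin{lemma}\label{correspondence}
If $G$ is not an Owings group, then there is a doubling system over $G$.
\end{lemma}

\begin{proof}
Let $\chi\colon G\to\{\pm1\}$ have no monochromatic $B+B$ with $B$ infinite, and put $c(g)=\chi(2g)$. We have
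$$c(t+b+b')=\chi\big((t+2b)+(t+2b')\big),$$
and $t+2B$ is infinite whenever $B$ is. Hence $c$ is not constant on any set $t+B+B$ with $B$ infinite.

Let $\Sigma=\{\pm1\}^G$, with the shift $(S^gx)(t)=x(t+g)$. On $X=\Sigma^{\N\cup\{0\}}$, with the obvious involution, define
$$T^g=S^g\times S^{2g}\times S^{4g}\times\cdots,\qquad \Phi(y_0,y_1,\ldots)=(y_1,y_2,\ldots),$$
and let $a=(c,-c,c,-c,\ldots)$. Then (D1) holds.

Let $T^{b_n}a\to y$ with the $b_n$ distinct. Fix $k\ge0$ and $t\in G$, and put $d_n=2^kb_n$. Since $G[2]$ is finite, the $d_n$ leave every finite set. We have to show that $y_k(t+d_n)\to y_{k+1}(t)$. If not, then $y_k(t+d_n)=-y_{k+1}(t)$ for infinitely many $n$. For these $n$,
$$\lim_{m}c(t+d_n+d_m)=\lim_m c(t+2d_m).$$
We can therefore choose inductively a subsequence along which the $d_n$ are distinct and $c(t+d_n+d_m)$ equals this common value for all $n\le m$. This is a contradiction, so (D2) holds.
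\end{proof}

\begin{proof}[Proof that Theorems \ref{dyn 1} and \ref{dyn 2} imply Theorem \ref{thm countable}]
In each of the three cases $G[2]$ is finite. If $G$ were not an Owings group, Lemma \ref{correspondence} and Theorem \ref{dyn 2} would give a doubling system over a subgroup of $G$ that contradicts Theorem \ref{dyn 1}.
\end{proof}

\section{Proofs of the dynamical statements}\label{sec proofs}

Throughout this section we fix a doubling system. We say that a set $C\subset G$ \emph{sees} $E\subset X$ if $C$ meets $N(a,E)$.

\subsection{Tools}

The following observation is immediate from the definition of $\Omega$.
\begin{enumerate}
\item[($*$)] If $y\in\Omega$, $V$ is clopen and $Z\subset N(y,V)$ is finite, then every cofinite subset of $N(a,V)$ contains a translate of $Z$.
\end{enumerate}

We use (D2) in three forms.

\begin{lemma}\label{lem tools}
Let $E\subset X$ be clopen.
\begin{enumerate}
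\item If $y\in\Omega$ and $\Phi y\in E$, then there is a clopen $V\ni y$ such that $T^sy\in E$ for all but finitely many $s\in N(a,V)$.
\item If $Y\subset\Omega$ is closed and $\Phi Y$ meets $E$, then there are a clopen set $V$ meeting $Y$ and a cofinite subset $R$ of $N(a,V)$ such that $T^s(V\cap Y)\subset E$ for all $s\in R$.
\item For every infinite $Q\subset G$ there is a finite $F\subset Q$ such that, for all but finitely many $x\in Q$,
$$T^{2x}a\in -E\ \Longrightarrow\ T^{x+g}a\in E\ \text{ for some }g\in F.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Otherwise there are distinct $s_n$ with $T^{s_n}a\to y$ and $T^{s_n}y\notin E$, contrary to (D2).

(2): The set $Y'=Y\cap\Phi^{-1}E$ is non-empty and relatively clopen in $Y$. By (1), it is covered by the countably many closed sets
$$\{y\in Y'\cap V\colon T^sy\in E\text{ for all }s\in N(a,V)\setminus F\},$$
where $V$ is clopen and $F$ is finite. By Baire's theorem one of them has non-empty interior in $Y$. It remains to shrink the corresponding $V$.

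(3): Otherwise we can choose distinct $x_1,x_2,\ldots\in Q$ with $T^{2x_j}a\in-E$ and $T^{x_i+x_j}a\notin E$ for all $i<j$. Pass to a subsequence with $T^{x_j}a\to y$. Then $\Phi y\in E$ by \eqref{eq basic}, while $T^{x_i}y\notin E$ for all $i$. This contradicts (D2).
\end{proof}

We also need Veech's theorem that, for minimal actions of abelian groups, the regionally proximal relation equals the equicontinuous structure relation. We use it in the following form.

\begin{theorem}[{\cite{Veech}; see also \cite[Chapter 9]{Auslander}}]\label{Veech}
Let an abelian group $G$ act minimally on a compact metric space $M$, and let $y,y'\in M$ satisfy $f(y)=f(y')$ for every continuous eigenfunction $f$. Then for all open sets $U\ni y$, $U'\ni y'$ and $V\ne\emptyset$, there is $g\in G$ such that both $T^gU$ and $T^gU'$ meet $V$.
\end{theorem}

\subsection{Minimal sets are not symmetric}

\begin{proof}[Proof of Theorem \ref{dyn 1}]
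Suppose that $M=-M$. By \eqref{eq basic} we have $\Phi M\subset M$. Let $f\neq 0$ be a continuous eigenfunction on $M$, with character $\gamma$. By minimality $f$ vanishes nowhere, and eigenfunctions with the same character are proportional. The function $f\circ\Phi$ has character $\gamma^2$, and $y\mapsto f(-y)$ has character $\gamma$. Thus $f(\Phi y)=\lambda f(y)^2$ and $f(-y)=\kappa f(y)$ for constants $\lambda$ and $\kappa=\pm1$. Now
$$\kappa f(\Phi y)=f(\Phi(-y))=\lambda f(y)^2=f(\Phi y),$$
so $\kappa=1$. Hence no eigenfunction separates $y$ from $-y$.

Choose a clopen set $E$ that meets $\Phi M$ and is disjoint from $-E$. Let $V$ and $R$ be given by Lemma \ref{lem tools}(2) with $Y=M$. By Theorem \ref{Veech}, there are $y_1\in V\cap M$, $y_2\in(-V)\cap M$ and $g\in G$ with $T^gy_1,T^gy_2\in V$. Since $\{0,g\}\subset N(y_1,V)$, property $(*)$ gives an $s$ with $s,s+g\in R$. Then
$$T^{s+g}y_2=T^s(T^gy_2)\in E\qquad\text{and}\qquad T^{s+g}(-y_2)\in E,$$
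which contradicts $E\cap-E=\emptyset$.
\end{proof}

\subsection{Odd cycles, and the integers}

\begin{proof}[Proof of Theorem \ref{dyn 2} in case (1)]
Let $M\subset\Omega$ be minimal, let $y\in M$ and let $E\ni y$ be clopen. Apply Lemma \ref{lem tools}(3), with $Q=G$, to $E$ and to $-E$. Let $H$ be a finite subgroup containing the two sets $F$ and all the exceptional elements.

Let $x\notin H$. Since $2H=H$, if $2x+H$ sees $\mp E$ then $x+H$ sees $\pm E$. The same holds with $2^jx$ in place of $x$, because $2^jx\notin H$. Now $2^mx=x$ for some odd $m$. Going once around this cycle, we find that if $x+H$ sees $E$, then it also sees $-E$.

Letting $T^xa\to y$, we obtain $h\in H$ with $T^hy\in-E$. So $-M$ meets every neighborhood of $y$, and $M=-M$.
\end{proof}

The doubling of long monochromatic blocks in the next proof is the theme of \cite{Hindman79}.

\begin{proof}[Proof of Theorem \ref{dyn 2} in case (3)]
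Let $M$ be a minimal set of limit points of $T^na$ as $n\to+\infty$, and suppose that $M\ne-M$. Choose a clopen $E\supset M$ with $E\cap-E=\emptyset$.

Given a clopen set $U$, apply Lemma \ref{lem tools}(3), with $Q=\N$, to $\pm U$ and $\pm T^{-1}U$. We obtain $K_U\in\N$ such that, for all large $x\in\N$,
\begin{equation}\label{eq back}
x\in N(a,\mp U)\ \Longrightarrow\ [x/2+1,\,x/2+K_U]\ \text{ sees }\pm U.
\end{equation}
Let $K=K_{X\setminus E}$. By \eqref{eq back} for $U=X\setminus E$, if $u$ is large and $[u,v]\cap\Z\subset N(a,\pm E)$, then $[2u,2v-2K]\cap\Z\subset N(a,\mp E)$.

Put $E'=\bigcap_{i=0}^{3K}T^{-i}E$. As $E'\supset M$, the set $N(a,E')$ contains arbitrarily large $u$. For every large $u\in N(a,E')$, iteration gives
$$[2^ju,\,2^j(u+K)]\cap\Z\subset N(a,(-1)^jE)\qquad\text{for all }j\ge0.$$
Let $\Xi$ be the set of real $\xi>0$ that have a neighborhood $J$ with $4^jJ\cap\Z\subset N(a,E)$ for all large $j$. Then $4\Xi=\Xi$. For each $u$ as above, $\Xi$ contains $(u,u+K)$ and is disjoint from $(2u,2u+2K)$. So there are $0<\xi<\xi'$ with $\xi\in\overline\Xi$ and $(\xi,\xi')\cap\Xi=\emptyset$.

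Fix a large $j$, and choose $\zeta\in\Xi$ with $|\zeta-\xi|<4^{-j}/2$. For $k>j$ large enough, $x=\lceil4^k\zeta\rceil$ belongs to $N(a,E')$. Applying \eqref{eq back} with $U=E'$ a total of $2(k-j)$ times, we find $w\in N(a,E')$ with
$$4^{j-k}x+1\le w\le 4^{j-k}x+2K_{E'}.$$
Hence $4^j\xi<w<4^j\xi+2K_{E'}+1$. The interval $4^{-j}(w,w+K)$ lies in $\Xi$. For large $j$ it also lies in $(\xi,\xi')$, a contradiction.
\end{proof}

\subsection{The Pr\"ufer $2$-group with an infinite odd part}

Let $G=P\oplus L$, where $P=\Z(2^\infty)$ and $L$ is as in case (2). Then $2G=G$, and doubling is a bijection on every subgroup of $L$. We write $x=(x_P,x_L)$, and $Z_L$ for the projection of a set $Z$ to $L$. We first pass to a convenient subgroup of $L$.

\begin{lemma}\label{lem subgroup}
Given sets $A_1,A_2,\ldots\subset L$, there is an infinite subgroup $L'\le L$ such that each $A_i\cap L'$ is either finite or generates a subgroup of finite index in $L'$.
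\end{lemma}

\begin{proof}
An infinite torsion abelian group contains a Pr\"ufer group or an infinite direct sum of groups of prime order. A Pr\"ufer group is generated by each of its infinite subsets. So we may assume that $L$ is a direct sum of groups of prime order, and then all subgroups have complements.

Start with $F_0=0$ and $K_0=L$. At step $i$, let $K_i$ be an infinite subgroup of $K_{i-1}$ with $A_i\cap(F_{i-1}+K_i)$ finite, if one exists, and let $K_i=K_{i-1}$ otherwise. Put $F_i=F_{i-1}+\langle g_i\rangle$ for some $g_i\in K_i\setminus F_{i-1}$. The infinite group $L'=\bigcup_iF_i$ is contained in $F_{i-1}+K_i$ for every $i$.

Suppose that $H=\langle A_i\cap L'\rangle$ has infinite index in $L'$. The subgroup $L'\cap K_{i-1}$ has finite index in $L'$, so a complement $K$ of $(H+F_{i-1})\cap K_{i-1}$ in it is infinite. Moreover,
$$A_i\cap(F_{i-1}+K)\subset H\cap(F_{i-1}+K)\subset F_{i-1}.$$
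So the first alternative occurred at step $i$, and $A_i\cap L'$ is finite.
\end{proof}

There are only countably many clopen sets. Replacing $G$ by $P\oplus L'$, we may therefore assume that
\begin{equation}\label{eq generic}
\text{for $V$ clopen, $N(a,V)_L$ is finite or generates a finite index subgroup of $L$.}
\end{equation}
Let $P_n\le P$ be the subgroup of order $2^n$, let $L_1\subset L_2\subset\cdots$ be finite subgroups with union $L$, and put $G_n=P_n\oplus L_n$. The \emph{level} $\lev(x)$ of $x\in G$ is the least $n\ge0$ with $x_P\in P_n$.

Let $\Omega^*\subset\Omega$ be the set of limits of $T^{b_i}a$ along sequences in which both coordinates of $b_i$ leave every finite set. It is closed and invariant. By \eqref{eq basic} and $2G=G$, we have $-\Omega^*=\Phi\Omega^*\subset\Omega^*$. Hence $\Phi\Omega^*=\Omega^*$.

\begin{proposition}\label{prop dense}
Minimal points are dense in $\Omega^*$.
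\end{proposition}

\begin{proof}
Let $E$ be a clopen set that meets $\Omega^*$. By Zorn's lemma and compactness, there is a set $Y$ that is minimal under inclusion among the closed invariant subsets of $\Omega^*$ that meet $E$ and satisfy $\Phi Y=Y$. Let $V$ and $R$ be given by Lemma \ref{lem tools}(2). We shall find $y\in Y$ with $N(y,E)$ syndetic, which suffices.

\emph{Step 1: halving finite sets of visits.} The set $Y_0=\{y\in Y\colon N(y,V)=\emptyset\}$ is closed and invariant, and $\Phi Y_0\subset Y_0$ by \eqref{eq basic}. The set $Y_1=\bigcap_\ell\Phi^\ell Y_0$ is closed and invariant, satisfies $\Phi Y_1=Y_1$, and misses $V$. By the choice of $Y$, it misses $E$. So $\Phi^\ell Y_0\cap E=\emptyset$ for some $\ell\ge1$. By compactness and \eqref{eq basic}, there is $n$ such that for all $y\in Y$,
\begin{equation}\label{eq n}
\Phi^\ell y\in E\Rightarrow N(y,V)\cap G_n\ne\emptyset,\qquad \Phi y\in E\Rightarrow N(y,E)\cap G_n\neq\emptyset.
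\end{equation}
Call a finite set $Z\subset G$ \emph{admissible} if $Z\subset N(y,E)$ for some $y\in Y$. The set $\{0\}$ is admissible, and so are all translates of admissible sets. Every admissible $Z$ has the following two properties.
\begin{enumerate}
\item[(A)] There is a map $\rho\colon Z\to G$ with $2^\ell\rho(z)\in z+G_n$ such that the set $Z^\flat=\rho(Z)$ has a translate inside $R$, and $Z^\flat+Q$ is admissible for every finite $Q\subset R$.
\item[(B)] There is a map $\rho'\colon Z\to G$ with $2\rho'(z)\in z+G_n$ such that $\rho'(Z)$ is admissible.
\end{enumerate}
To see (A), write $Z\subset N(\Phi^\ell y,E)$ with $y\in Y$. For $z\in Z$ choose $t$ with $2^\ell t=z$. Then $\Phi^\ell T^ty\in E$, so \eqref{eq n} gives $\rho(z)\in(t+G_n)\cap N(y,V)$. Thus $Z^\flat\subset N(y,V)$ and $Z^\flat+R\subset N(y,E)$, and we conclude by $(*)$. Property (B) follows in the same way from the second part of \eqref{eq n}. Note that, by (A), the set $Z^\flat+Z'^\flat$ is admissible whenever $Z$ and $Z'$ are.

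\emph{Step 2: filling the direction of $P$.} Let $I$ be a finite set of integers larger than $n$. An \emph{$I$-tree} is a set $\{z_\epsilon\colon\epsilon\in\{0,1\}^I\}\subset G$ with
$$\lev(z_\epsilon-z_{\epsilon'})=\max\{i\in I\colon\epsilon_i\ne\epsilon'_i\}\qquad\text{for }\epsilon\ne\epsilon'.$$
The maps $\rho$ and $\rho'$ send an $I$-tree to an $(I+\ell)$-tree and an $(I+1)$-tree, respectively. The sum of an $I$-tree and an $I'$-tree, with $I\cap I'=\emptyset$, is an $(I\cup I')$-tree. Finally, by counting, the projection to $P$ of a $(u,v]$-tree, plus $P_u$, is a coset of $P_v$.

Since $V$ meets $\Omega^*$, both projections of $R$ are infinite. So $R$ contains a $\{k\}$-tree for some $k>n$, and this tree is admissible by (A) with $Z=\{0\}$. By (B), there are admissible $\{k'\}$-trees for all $k'\ge k$. By (A), the set $R$ then contains $\{k'\}$-trees for all $k'\ge k+\ell$.

Consequently, (A) turns an admissible $(u,v]$-tree with $v\ge k$ into an admissible $(u+\ell,v+\ell+1]$-tree. Repeating this, we reach an admissible tree over an interval of length $\ell$. By (A), the set $R$ contains a $(u,u+\ell]$-tree $Q$ for some $u\ge n$.

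By \eqref{eq generic}, the group $\langle R_L-R_L\rangle$ has finite index in $L$, because adding finitely many elements to it gives $\langle N(a,V)_L\rangle$. Fix $m\ge n$ with
$$Q_L\subset L_m\qquad\text{and}\qquad L=L_m+\langle R_L-R_L\rangle,$$
and put $H=P_{u+\ell}\oplus L_m$. Define $Z_0=\{0\}$ and $Z_{h+1}=Z_h^\flat+Q$. By induction, $Z_h$ is an admissible $(u,u+h\ell]$-tree, and $Z_h^\flat$ is a $(u+\ell,u+(h+1)\ell]$-tree with $(Z_h^\flat)_L\subset L_m$. Therefore
\begin{equation}\label{eq P fill}
Z_h^\flat+H\ \text{ is a coset of }\ P_{u+(h+1)\ell}\oplus L_m .
\end{equation}

\emph{Step 3: filling the direction of $L$.} Given $j\in\N$, choose a non-empty finite $Q'\subset R$ with $L_j\subset L_m+\langle Q'_L-Q'_L\rangle$. Define admissible sets by $Z'_0=\{0\}$ and $Z'_{h+1}=Z_h'^\flat+Q'$. Then
$$(Z_h'^\flat)_L+L_m=\sum_{i=1}^h2^{-\ell i}Q'_L+L_m.$$
Doubling permutes the finite group $\langle Q'_L\rangle$, so $2^{-\ell i}Q'_L=Q'_L$ for infinitely many $i$. A sum of sufficiently many copies of $Q'_L$ is a coset of $\langle Q'_L-Q'_L\rangle$. Hence we can fix $h'$ such that $(Z_{h'}'^\flat)_L+L_m$ contains a coset of $L_j$.

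Now take $h$ so large that $u+(h+1)\ell$ exceeds $j$ and the levels of all elements of $Z_{h'}'^\flat$. The set $Z_h^\flat+Z_{h'}'^\flat$ is admissible, and by \eqref{eq P fill} its sum with $H$ contains a coset of $G_j$. After a translation we get $y_j\in Y$ with $G_j\subset N(y_j,E)+H$. The finite group $H$ does not depend on $j$, so any limit point $y$ of $(y_j)$ satisfies $N(y,E)+H=G$.
\end{proof}

The second half of the next proof is a variant of the Glasner--Weiss argument \cite{GW} that a non-minimal transitive system with dense minimal points is sensitive.

\begin{proposition}\label{prop minimal}
Every point of $\Omega^*$ is minimal.
\end{proposition}

\begin{proof}
Let $y\in\Omega^*$ and $Y=\cO(y)$. We first show that every clopen $E\ni y$ contains a minimal point of $Y$. Write $y=\Phi y'$ with $y'\in\Omega^*$, and let $V\ni y'$ be given by Lemma \ref{lem tools}(1). By Proposition \ref{prop dense}, the set $V$ contains a minimal point $w=\lim T^{b_i}a$, with the $b_i$ distinct. Let $w'$ be a limit point of $T^{b_i}y'$. Then $N(w',E)$ contains the syndetic set $N(w,V)$. So some minimal set $M\subset\cO(y')$ meets $E$.

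The set $\Phi M$ is closed and invariant, and it lies in $M$ by \eqref{eq basic}. Thus $M=\Phi M\subset\Phi\cO(y')\subset Y$, as required. It follows that minimal points are dense in $Y$. Since $\Phi$ maps each minimal set onto itself, we also get $\Phi Y=Y$.

Suppose now that $y$ is not minimal. Choose a minimal set $M\subset Y$ and a clopen $E\ni y$ disjoint from $M$. Let $V$ and $R$ be given by Lemma \ref{lem tools}(2). Take a minimal point $w\in V\cap Y$ and a finite set $F$ with $N(w,V)+F=G$. By $(*)$, the set $R+F$ contains a translate of every finite set. So it meets every syndetic set.

The clopen set $U=\{x\colon T^{-f}x\notin E\text{ for all }f\in F\}$ contains $M$. The orbit of $y$ visits both $V$ and $U$, so $V\cap T^{-g}U$ meets $Y$ for some $g$. Let $w'\in Y$ be a minimal point in this set. Then $N(w',U)$ is syndetic, so it contains some $s+f$ with $s\in R$ and $f\in F$. This gives $T^sw'\notin E$, although $w'\in V\cap Y$. This contradicts the choice of $R$.
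\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn 2} in case (2)]
For $x\in G$ write $\hat x=(x_P,2x_L)$. We claim that for every clopen $E$ there is $n$ such that
\begin{equation}\label{eq hat}
x_P\notin P_n,\quad x_L\notin L_n,\quad T^xa\in E\quad\Longrightarrow\quad \hat x+G_n\text{ sees }E.
\end{equation}

By Proposition \ref{prop minimal}, the points $y$ and $\Phi y$ lie in the same minimal set whenever $y\in\Omega^*$. By compactness there is $n$ such that, for all $y\in\Omega^*$ and both signs,
$$y\in\pm E\Rightarrow N(\Phi y,\pm E)\cap G_n\ne\emptyset,\qquad \Phi y\in\pm E\Rightarrow N(y,\pm E)\cap G_n\ne\emptyset.$$
These are clopen conditions on $y$. After enlarging $n$, they therefore also hold for $y=T^ta$ whenever $t_P\notin P_n$ and $t_L\notin L_n$.

For $x$ with $x_P\notin P_n$ and $x_L\notin L_n$, put
$$C_j(x)=\{t\in G\colon 2^jt\in x+G_n\}.$$
This is a coset of $P_{n+j}\oplus L_n$, and its elements satisfy $\lev(t)>n+j$ and $t_L\notin L_n$. Since $\Phi T^ta=-T^{2t}a$, the two implications above show that $C_{j+1}(x)$ sees $\pm E$ if and only if $C_j(x)$ sees $\mp E$. Hence
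\begin{equation}\label{eq transport}
x+G_n\text{ sees }E\iff C_j(x)\text{ sees }(-1)^jE.
\end{equation}

Suppose that $T^xa\in E$. Apply Lemma \ref{lem tools}(3), with $Q=P$, to the finitely many sets $T^{-l}E$ with $l\in\langle x_L\rangle+L_n$. Let $j$ be odd and large. By \eqref{eq transport}, the set $C_j(x)$ contains an element $(2p,l)$ with $T^{(2p,l)}a\in-E$. Here $l\in\langle x_L\rangle+L_n$, and $p$ is not exceptional because its level exceeds $j$. So $T^{(p+g,l)}a\in E$ for some $g\in P_j$. Since $(p+g,l)\in C_{j+1}(\hat x)$ and $j+1$ is even, \eqref{eq transport} for $\hat x$ gives \eqref{eq hat}.

Next, take a non-principal idempotent ultrafilter on $L$ (see \cite{HS}), and let $y$ be the limit of $T^la$ along it. Then $T^ly$ also tends to $y$ along it. So there are distinct $l_i\in L$ with $T^{l_i}a\to y$ and $T^{l_i}y\to y$. By (D2) we have $\Phi y=y$, and then $T^{2l_i}a\to-y$ by \eqref{eq basic}.

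Choose distinct $p_k\in P$ such that $T^{p_k}y$ converges, say to $z$. Then $z\in\Omega^*$. Let $E\ni z$ be clopen. For $k$ large, and $i$ large in terms of $k$, we have $T^{(p_k,l_i)}a\in E$. By \eqref{eq hat}, the coset $(p_k,2l_i)+G_n$ sees $E$. Letting $i\to\infty$ and then $k\to\infty$, we find $g\in G_n$ with $-T^gz\in E$. Thus $z\in-\cO(z)$. The set $M=\cO(z)$ is minimal by Proposition \ref{prop minimal}, so $M=-M$.
\end{proof}

\section{The exceptional groups and the role of the continuum}\label{sec sharp}

\subsection{Colorings with no monochromatic $B+B$}

The function $\epsilon$ in the next proof is a standard coloring by the leading term. The point of the proposition is that it survives the addition of a Boolean group of size up to the continuum.

\begin{proposition}\label{prop colorings}
Let $G_0$ be either $\Z(2^\infty)^r\oplus F$ or $L\oplus F$, with $r$, $L$ and $F$ as in Theorem \ref{thm main}. Let $W$ be a group with $2W=0$ and $|W|\le2^{\aleph_0}$. Then $G_0\oplus W$ is not an Owings group.
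\end{proposition}

\begin{proof}
We first find $\epsilon\colon G_0\to\{\pm1\}$ such that, for each $t\in G_0$,
\begin{equation}\label{eq eps}
\epsilon(h+t)=\epsilon(h)=-\epsilon(2h)\qquad\text{for all but finitely many }h\in G_0.
\end{equation}
We let $\epsilon$ ignore the coordinate in $F$. On $\Z(2^\infty)^r$, put $\epsilon(h)=(-1)^k$ if $h$ has order $2^k$.

The group $L$ is the union of a chain $0=L_0\subset L_1\subset\cdots$ with each $L_n/L_{n-1}$ of prime order in $\Pev$. Doubling permutes the non-zero classes of $L_n/L_{n-1}$ in cycles of even length, and we color each cycle alternately. We give $h\in L_n\setminus L_{n-1}$ the color of its class, and we color $0$ arbitrarily. In both cases \eqref{eq eps} holds.

The vector space $\F_2^{\N}$ has dimension $2^{\aleph_0}$, so we may regard $W$ as a subspace of it. Let $\nu(w)$ be the index of the first non-zero coordinate of $w$, with $\nu(0)=0$. Fix an injection $\iota\colon G_0\to\N$ and define
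$$\chi(h,w)=\begin{cases}-\epsilon(h)&\text{if }\nu(w)>\iota(h),\\ \phantom{-}\epsilon(h)&\text{otherwise.}\end{cases}$$
Let $b_i=(h_i,w_i)$ be distinct, and note that $\chi(2b_j)=\epsilon(2h_j)$. Passing to a subsequence, we may assume that $w_i\to w$ in $\F_2^{\N}$ and that the $h_i$ are all equal or all distinct.

If the $h_i$ are all equal, then the $w_i$ are distinct. So $\nu(w_i+w_j)$ is large for large $i\ne j$, and $\chi(b_i+b_j)=-\chi(2b_j)$.

If the $h_i$ are distinct, fix $i$ with $w_i\ne w$, or any $i$ if there is no such index. Then $\nu(w_i+w_j)$ is bounded in $j$, while $\iota(h_i+h_j)\to\infty$. For large $j$, \eqref{eq eps} gives $\chi(b_i+b_j)=\epsilon(h_i+h_j)=-\chi(2b_j)$.
\end{proof}

\subsection{Large groups}

We use two theorems of Erd\H{o}s and Rado \cite{ER}. Every finite coloring of the $4$-element subsets of $\omega_1$ has a homogeneous set of order type $\omega+1$. Every countable coloring of the pairs from a set of size greater than $2^{\aleph_0}$ has an uncountable homogeneous set.

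The proof of (1) and (2) below is Zhang's argument for $\mathbb R$ \cite{Zhang}, which uses the patterns of \cite{LR}.

\begin{proposition}\label{prop large}
An abelian group $G$ is an Owings group in each of the following cases.
\begin{enumerate}
\item $2G$ is uncountable.
\item $2G$ has infinitely many elements of order two.
\item $2G$ is infinite and $|G|>2^{\aleph_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi\colon G\to\{\pm1\}$ be a coloring.

(1): Choose $(g_\alpha)_{\alpha<\omega_1}$ with the $2g_\alpha$ distinct. Color $\alpha<\beta<\gamma<\delta$ by the triple of colors of
$$4g_\gamma+4g_\delta,\qquad 2g_\beta+2g_\gamma+4g_\delta,\qquad 2g_\alpha+2g_\beta+2g_\gamma+2g_\delta.$$
Take a homogeneous set of type $\omega+1$, discard its first two elements, and relabel the corresponding group elements as $g_0,g_1,\ldots,g_\omega$. The three expressions now have colors $d_1,d_2,d_3$ that do not depend on the increasing indices used. Two of these colors agree.
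\begin{itemize}
\item If $d_1=d_2$, take $B=\{2g_i+2g_\omega\colon i<\omega\}$.
\item If $d_2=d_3$, take $B=\{g_0+g_1+2g_i\colon 2\le i<\omega\}$.
\item If $d_1=d_3$, take $B=\{2g_{i_k}+2g_{j_k}\colon k\in\N\}$, where $i_1<j_1<i_2<j_2<\cdots$ are chosen so that these sums are distinct.
\end{itemize}
In each case $B$ is infinite and $B+B$ is monochromatic.

(2): Choose $(g_i)_{i<\omega}$ with the $2g_i$ distinct and of order two. Argue as in (1), using Ramsey's theorem, and put $g_\omega=0$. Since $4g_i=0$ for all $i$, the first two expressions keep their colors when $\delta=\omega$. The third is never used with $\delta=\omega$.

(3): By (1) we may assume that $2G$ is countable, so that $|G[2]|>2^{\aleph_0}$. Label a pair $\{v,v'\}\subset G[2]$ by some $h\in2G$ with $\chi(h+v+v')=\chi(h)$ if one exists, and by $\ast$ otherwise. Let $V$ be an uncountable homogeneous set. If its label is $h=2g$, then $B=g+V$ works.

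Otherwise $\chi(h+v+v')=-\chi(h)$ for all $h\in2G$ and all distinct $v,v'\in V$. By Ramsey's theorem there are distinct $h_1,h_2,\ldots\in2G$ and colors $\eta,\eta'$ with $\chi(2h_i)=\eta$ and $\chi(h_i+h_j)=\eta'$ for all $i\ne j$. If $\eta=\eta'$, take $B=\{h_i\colon i\in\N\}$. If $\eta=-\eta'$, choose $v_i\in V$ in distinct cosets of $2G$ and take $B=\{h_i+v_i\colon i\in\N\}$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm main}]
If $2G$ is finite, give $2G$ one color and its complement the other. For infinite $B$, the set $B+B$ meets both. So we assume from now on that $2G$ is infinite.

Suppose that $G$ has an element of infinite order or satisfies a hypothesis of Proposition \ref{prop large}. Then (b) and (c) fail, and $G$ is an Owings group by Theorem \ref{thm countable}(3) or by that proposition.

In the remaining case $G$ is a torsion group, $|G|\le2^{\aleph_0}$, and $2G$ is countable with finitely many elements of order two. We use standard structure theory \cite{Fuchs}. The $2$-primary part of $G$ is $\Z(2^\infty)^r\oplus A$, with $0\le r<\infty$ and $A$ reduced. The reduced $2$-group $2A$ has finitely many elements of order two, so it is finite. Hence $A$ is a direct sum of cyclic groups, all but finitely many of order two. Thus
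$$G=\Z(2^\infty)^r\oplus L_{\mathrm{ev}}\oplus L_{\mathrm{odd}}\oplus F\oplus W,$$
where $F$ is finite, $2W=0$, and the countable groups $L_{\mathrm{ev}}$ and $L_{\mathrm{odd}}$ collect the primary components for the primes in $\Pev$ and $\Podd$.

For $p\in\Podd$, the order of $2$ modulo every power of $p$ is odd. So if $L_{\mathrm{odd}}$ is infinite, Theorem \ref{thm countable}(1) applies to it. If $r\ge1$ and $L_{\mathrm{ev}}$ is infinite, Theorem \ref{thm countable}(2) applies to a subgroup of $G$. In both cases $G$ is an Owings group, and (b) and (c) fail.

Otherwise $L_{\mathrm{odd}}$ is finite, and exactly one of $\Z(2^\infty)^r$ and $L_{\mathrm{ev}}$ is infinite. Then (b) or (c) holds, and $G$ is not an Owings group by Proposition \ref{prop colorings}.
\end{proof}

\section{Digression on shifted sumsets}\label{sec shifts}

In $\N$, allowing a shift does not change Owings' problem \cite[Remark 6.2]{KR}. In a general abelian group it can, and Theorem \ref{thm main} settles the shifted problem as well.

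\begin{corollary}
For an abelian group $G$, the following are equivalent.
\begin{enumerate}
\item Every two-coloring of $G$ admits $t\in G$ and an infinite $B\subset G$ with $B+B+t$ monochromatic.
\item $G[2]$ is infinite, or $G$ satisfies none of (a), (b), (c) in Theorem \ref{thm main}.
\end{enumerate}
\end{corollary}

\begin{proof}
If $G[2]$ is infinite, Hindman's theorem (see \cite{HS}) gives distinct $t,b_1,b_2,\ldots\in G[2]$ all of whose finite sums have one color. For $B=\{b_i\colon i\in\N\}$, the set $B+B+t$ consists of $t$ and the elements $t+b_i+b_j$ with $i\ne j$. So (1) holds.

Suppose that $G[2]$ is finite. If $G$ is an Owings group, we take $t=0$. If it is not, the coloring $g\mapsto\chi(2g)$ from the proof of Lemma \ref{correspondence} shows that (1) fails. The result now follows from Theorem \ref{thm main}.
\end{proof}

Our arguments use commutativity throughout, which leaves the following question.

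\begin{question}
Which locally finite groups have the property that every two-coloring admits an infinite set $B$ with $\{b_1b_2\colon b_1,b_2\in B\}$ monochromatic?
\end{question}

\end{document}
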